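# A short proof of the fluctuation formula for block Gaussian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaz, Mingo and Belinschi expressed the second-order Cauchy transform of a block Gaussian matrix in terms of its first-order matricial Cauchy transform. We give a short, self-contained proof of their theorem, including its convergence and analyticity assertions. The only probabilistic input is Wick's formula. Once pairs of neighbouring factors are removed by inclusion–exclusion, the large-$N$ limit follows from the fact that a permutation of $n$ points without fixed points has at most $n/2$ cycles.

## 1. The theorem

Fix $d$, and let $M_d$ be the algebra of complex $d\times d$ matrices. A *block Gaussian matrix* with covariance $\sigma$ is a selfadjoint random matrix $X=X_N=(X^{(p,q)})_{p,q=1}^d$ whose $N\times N$ blocks are selfadjoint and have centred, jointly Gaussian entries with

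$$\mathbb E\big[X^{(p,q)}(k,l)\,X^{(r,s)}(k',l')\big]=N^{-1}\delta_{kl'}\delta_{lk'}\,\sigma(p,q;r,s).$$

Its second-order moments and second-order Cauchy transform are

$$\alpha_{m,n}=\lim_{N\to\infty}\operatorname{Cov}(\operatorname{Tr}X^m,\operatorname{Tr}X^n),\qquad G_2(z,w)=\sum_{m,n\ge1}\frac{\alpha_{m,n}}{z^{m+1}w^{n+1}}.$$

Traces are unnormalized, and covariances are bilinear.

For $M\in M_d\otimes M_d$, let $M(p,q;r,s)$ be the entry in row $(p,r)$ and column $(q,s)$. Define

$$\Sigma(p,q;r,s)=\sigma(p,q;r,s),\qquad \eta(g)(p,q)=\sum_{k,l}g(k,l)\,\sigma(p,k;l,q),$$

$$\Theta(M)(p,q;r,s)=M(p,r;q,s),\qquad M^\Gamma(p,q;r,s)=M(p,q;s,r),\qquad \Phi(M)=\Theta(M^\Gamma).$$

For $\operatorname{Im}z>0$, the matricial Cauchy transform $\mathcal G(z)\in M_d$ is the limit of the iterates of $g\mapsto(z-\eta(g))^{-1}$, started at any $g$ with $\operatorname{Im}g<0$ [HRS]. With $g=\mathcal G(z)$ and $h=\mathcal G(w)$, put

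$$\mathcal H(z,w)=\big(I-\Sigma(g\otimes h)\big)^{-1}\Sigma,\qquad \mathcal G_D(z,w)=(g\otimes h)\big(I-\Sigma(g\otimes h)\big)^{-1}.$$

Writing $H=\mathcal H(z,w)$, put

$$\mathcal G_2(z,w)=\Theta\Big(\mathcal G_D(z,z)\,\Big\{\Theta(H)+\Phi\big(H^\Gamma(g\otimes h)^\Gamma H^\Gamma\big)\Big\}\,\mathcal G_D(w,w)^\top\Big).\tag{1}$$

**Theorem 1.** *There is $K<\infty$ with the following properties.*

*(a) The function $\mathcal G$ extends analytically to $\mathbb C\setminus[-K,K]$, and all the inverses in (1) exist on $(\mathbb C\setminus[-K,K])^2$. In particular, $\mathcal G_2$ is analytic there.*

*(b) The limits $\alpha_{m,n}$ exist. For $|z|,|w|>K$, the series $G_2$ converges absolutely and*

$$G_2(z,w)=\operatorname{Tr}\mathcal G_2(z,w)=-\partial_z\partial_w\log\det\big(I-\Sigma(\mathcal G(z)\otimes\mathcal G(w))\big).$$

This contains the main theorem of Diaz, Mingo and Belinschi [DMB, Theorem 2]. As in that paper, $K$ can be taken to be the norm of the limiting operator-valued semicircular element.

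## 2. Previous work and what is new

The only earlier proof of the theorem of [DMB] that I know is the original one. It starts from the description of second-order moments by non-crossing annular pairings [MN, MS]. It divides these pairings into two types, cuts them into three or six pieces, and sums the matrix weights of the pieces. Analyticity then requires a separate removable-singularity argument.

Several related results are known.

- Belinschi, Capitaine, Dallaporta and Février [BCDF] treat polynomials in one Wigner matrix and one diagonal matrix by martingale methods. Their covariance already involves the mixed derivative of the trace of a logarithm. They prove an analogue of Corollary 3 below using hyperbolic contraction and a maximum principle.
- Krüger and Nemish [KN] treat mesoscopic fluctuations of block matrices, under a flatness assumption, using local laws and a two-resolvent equation.
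- Diaz and Mingo [DM] prove that covariances of traces of resolvents converge to $G_2$. They refer to [DMB] for the formula.
- Jury, van Rensburg and Roman [JRR] obtain an analogous determinant for pencils of Haar unitaries, using second-order freeness.
- Chebyshev polynomials are known to diagonalize Gaussian fluctuations [J, C, KMS]. Lemma 4 below is a form of the multi-matrix diagonalization that Mingo and Speicher [MS] obtain from annular pairings and a cyclic Fock space.

**What is new is the proof.** A direct cycle count proves the diagonalization, and one determinant identity turns it into the covariance formula. There are no non-crossing partitions, no genus inequality, no concentration or resolvent estimates, and no singularities to remove. None of the results listed above is used. The argument also shows that the inverses in (1) exist throughout the domain, whereas [DMB] continues the whole expression across their possible poles.

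Three of the devices are borrowed. The operator in §3.1 is Voiculescu's Fock-space model of a semicircular element, with matrix coefficients as in [L], and recursion on a tree is the classical way to compute its resolvent. The cancellation in §3.2 is analogous to the removal of backtracking by Chebyshev polynomials [FS]. The identity in §3.3 is modelled on the Ihara–Bass formula [B].

## 3. The proof

The array $\sigma$ is the covariance of the real symmetric Gaussian matrix $(\sqrt N X^{(p,q)}(1,1))_{p,q}$. Diagonalizing this covariance gives real symmetric matrices $A_1,\dots,A_\ell$ with $\sigma(p,q;r,s)=\sum_iA_i(p,q)A_i(r,s)$. We may therefore take

$$X=\sum_iA_i\otimes W_i,\qquad \Sigma=\sum_iA_i\otimes A_i,\qquad \eta(g)=\sum_iA_igA_i,$$

where the $W_i$ are independent GUE matrices:

$$\mathbb E[W_i(k,l)W_j(k',l')]=N^{-1}\delta_{ij}\delta_{kl'}\delta_{lk'}.\tag{2}$$

In expressions involving $X$, we identify $g\in M_d$ with $g\otimes I_N$. By (2), $\mathbb E[gXgX]=g\eta(g)$.

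### 3.1. The inverses exist

Consider the rooted tree of finite words in the letters $1,\dots,\ell$. Join each word $u$ to the word $ui$ by an edge of weight $A_i$. Let $S$ be the weighted adjacency operator on square-summable $\mathbb C^d$-valued functions. Thus $S(u,ui)=S(ui,u)=A_i$, and all other blocks vanish. The operator $S$ is bounded, real and symmetric. Put $K=\|S\|$.

**Lemma 2.** *Let $a\in M_d$ be such that $a-S$ is invertible. Let $R_a(u)$ be the $(\varnothing,u)$ block of $(a-S)^{-1}$, and let $g=R_a(\varnothing)$. Then $g$ is invertible, and*

$$g^{-1}=a-\eta(g),\qquad R_a(i_1\cdots i_n)=gA_{i_1}g\cdots A_{i_n}g.\tag{3}$$

*Proof.* The block row $R_a$ is square-summable and satisfies $R_a(a-S)=\delta_\varnothing$. The words beginning with $i$ form a copy of the whole tree, joined to the root by one edge of weight $A_i$. On this copy the equation reads

$$R_a(i\,\cdot)\,(a-S)=gA_i\,\delta_\varnothing.$$

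Multiplying by $(a-S)^{-1}$ gives $R_a(iu)=gA_iR_a(u)$, which proves the second formula. At the root the equation reads $I=ga-\sum_iR_a(i)A_i=g(a-\eta(g))$. ∎

For $\operatorname{Im}z>0$, the matrix $R_z(\varnothing)$ has negative definite imaginary part and is a fixed point of the iteration defining $\mathcal G(z)$. It therefore equals $\mathcal G(z)$. We extend $\mathcal G$ analytically by setting $\mathcal G(a)=R_a(\varnothing)$.

Since $S$ is symmetric, $a^\top-S$ is invertible whenever $a-S$ is, and $\mathcal G(a^\top)=\mathcal G(a)^\top$. In particular, $\mathcal G(z)$ is symmetric. For $|z|>K$ it is a convergent power series in $1/z$ without constant term.

**Corollary 3.** *If $a-S$ and $b-S$ are invertible, then $\Sigma(\mathcal G(a)\otimes\mathcal G(b))$ has spectral radius less than $1$.*

*Proof.* Put $g=\mathcal G(a)$ and $h=\mathcal G(b)$. By (3),

$$(g\otimes h)\big(\Sigma(g\otimes h)\big)^n=\sum_{|u|=n}R_a(u)\otimes R_b(u).$$

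Both rows are square-summable, so the right side tends to $0$ by Cauchy–Schwarz. As $g\otimes h$ is invertible, $(\Sigma(g\otimes h))^n\to0$. ∎

This proves Theorem 1(a), in fact for all $z,w$ outside the spectrum of $S$.

### 3.2. Wick's formula without neighbouring pairs

Let $g\in M_d$ be arbitrary, and regard the $n$ factors of $\operatorname{Tr}(gX)^n$ as placed on a cycle. A *link* is a set of two distinct, cyclically consecutive positions. For a set $D$ of disjoint links, let $t_D$ be the trace obtained by replacing each linked product $gXgX$ by its expectation $g\eta(g)$. For the link $\{n,1\}$, use cyclicity of the trace. Define

$$T_n(g)=\sum_D(-1)^{|D|}\,t_D.$$

For example,

$$T_1=\operatorname{Tr}gX,\qquad T_2=\operatorname{Tr}[(gX)^2-g\eta(g)],\qquad T_3=\operatorname{Tr}[(gX)^3-3g\eta(g)gX].$$

Each $T_n$ is a homogeneous polynomial of degree $n$ in the entries of $g$, with random coefficients.

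**Lemma 4.** *As $N\to\infty$, coefficientwise in the entries of $g$ and $h$,*

$$\mathbb E\,T_n(g)\to0,\qquad \mathbb E\,[T_m(g)T_n(h)]\to\delta_{mn}\,n\operatorname{Tr}\big[(\Sigma(g\otimes h^\top))^n\big].$$

*Proof.* Consider a product $\prod_j\operatorname{Tr}(g_jX)^{n_j}$ of one or two traces. Let $V$ be the set of positions of its factors. Let $\gamma$ be the permutation of $V$ that advances each position cyclically within its trace.

*Expansion.* Wick's formula says that the expectation of a product of centred jointly Gaussian variables is the sum, over all pairings, of the products of the paired covariances. We view a pairing $\pi$ of $V$ as an involution without fixed points.

When the traces are written out, position $v$ carries an entry $W_{i_v}(k_v,k_{\gamma v})$. By (2), the pairing $\pi$ contributes $N^{-|V|/2}$ if $i_v=i_{\pi v}$ and $k_v=k_{\gamma\pi v}$ for all $v$, and contributes $0$ otherwise. Hence

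$$\mathbb E\prod_j\operatorname{Tr}(g_jX)^{n_j}=\sum_\pi N^{\#(\gamma\pi)-|V|/2}\,c(\pi),\tag{4}$$

where $\#$ counts cycles and

$$c(\pi)=\sum_{i\,:\,i\circ\pi=i}\ \prod_j\operatorname{Tr}\Big(\prod_{v\text{ in trace }j}g_jA_{i_v}\Big).$$

The inner products are ordered, and these last traces are on $M_d$. Thus $c(\pi)$ is a polynomial in the entries of the $g_j$ that does not depend on $N$.

*Cancellation.* Replacing the links of $D$ by their expectations retains exactly those terms of (4) in which $\pi$ contains $D$. So in $\mathbb E\prod_jT_{n_j}(g_j)$ the term of $\pi$ is multiplied by $\sum_D(-1)^{|D|}$, where $D$ ranges over all subsets of the links of $\pi$. This sum vanishes unless $\pi$ has no link. Therefore

$$\mathbb E\prod_jT_{n_j}(g_j)=\sum_{\pi\text{ without links}}N^{\#(\gamma\pi)-|V|/2}\,c(\pi).$$

*The limit.* If $\gamma\pi v=v$, then $\{\pi v,v\}$ is a link. So in each remaining term $\gamma\pi$ has no fixed point, and hence

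$$\#(\gamma\pi)\le |V|/2.$$

The terms that survive as $N\to\infty$ are those with equality. Equality means $(\gamma\pi)^2=1$, or equivalently

$$\pi\gamma=\gamma^{-1}\pi.\tag{5}$$

Such a $\pi$ maps each cycle of $\gamma$ onto a cycle of $\gamma$, reversing its orientation.

It cannot map a cycle to itself. Indeed, suppose $\pi v=\gamma^tv$, and put $u=\gamma^{\lfloor t/2\rfloor}v$. By (5), $\pi u=\gamma^{\lceil t/2\rceil}v\in\{u,\gamma u\}$, so $\pi$ has a fixed point or a link.

Thus nothing survives for one trace, or for two traces of different lengths. For two traces of length $n$, the survivors are exactly the $n$ orientation-reversing matchings of the two cycles. By cyclicity of the trace, each has weight

$$c(\pi)=\sum_{i_1,\dots,i_n}\operatorname{Tr}(gA_{i_1}\cdots gA_{i_n})\operatorname{Tr}(hA_{i_n}\cdots hA_{i_1}).$$

Transposing inside the second trace turns this into

$$\operatorname{Tr}\Big[\Big(\sum_igA_i\otimes h^\top A_i\Big)^n\Big]=\operatorname{Tr}\big[(\Sigma(g\otimes h^\top))^n\big].\qquad∎$$

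### 3.3. A determinant identity

Consider the $2\times2$ block matrix

$$B=\begin{pmatrix}gX&-g\\ \eta(g)&0\end{pmatrix},\qquad \operatorname{Tr}B^n=\sum_{\varepsilon\in\{1,2\}^n}\operatorname{Tr}(B_{\varepsilon_1\varepsilon_2}\cdots B_{\varepsilon_n\varepsilon_1}).$$

Discard the terms containing $B_{22}=0$. In each remaining term, every index $2$ marks two cyclically consecutive factors with product $B_{12}B_{21}=-g\eta(g)$. These pairs are disjoint, and all other factors equal $gX$. Hence $\operatorname{Tr}B^n=T_n(g)$ for $n\ne2$. For $n=2$ the single link is counted twice, so $\operatorname{Tr}B^2-T_2(g)$ is deterministic.

Now take $g=\mathcal G(z)$. By (3), $I+g\eta(g)=zg$. Taking a Schur complement gives

$$\det(I-B)=\det\big(I-gX+g\eta(g)\big)=\det(zg\otimes I_N)\,\det(I-X/z).$$

For a fixed realization of $X$, expand the logarithms of both sides at $z=\infty$. This gives

$$\sum_{m\ge1}\frac{\operatorname{Tr}X^m}{m\,z^m}=\sum_{n\ge1}\frac{T_n(\mathcal G(z))}{n}+\text{a deterministic series}.\tag{6}$$

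We use (6) only as an identity of formal power series in $1/z$. Since $T_n(\mathcal G(z))=O(z^{-n})$, it expresses $\operatorname{Tr}X^m$, up to a deterministic term, as a *finite* linear combination of coefficients of $T_1,\dots,T_m$. The weights in this combination do not depend on $N$.

We may therefore take covariances and apply Lemma 4 coefficient by coefficient. It follows that every $\alpha_{m,n}$ exists. Since $\mathcal G(w)$ is symmetric, we obtain the identity of formal series

$$\sum_{m,n\ge1}\frac{\alpha_{m,n}}{mn\,z^mw^n}=\sum_{n\ge1}\frac1n\operatorname{Tr}\big[(\Sigma(\mathcal G(z)\otimes\mathcal G(w)))^n\big].\tag{7}$$

The region $|z|,|w|>K$, with infinity included, is a bidisc in the variables $(1/z,1/w)$. By Corollary 3 and $\mathcal G(\infty)=0$, the right side of (7) defines on this bidisc the analytic function

$$F(z,w)=-\log\det\big(I-\Sigma(\mathcal G(z)\otimes\mathcal G(w))\big).$$

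The left side of (7) is its Taylor series. That series and its termwise derivatives converge absolutely on the bidisc. Consequently $G_2$ converges absolutely for $|z|,|w|>K$, and $G_2=\partial_z\partial_wF$.

### 3.4. Differentiation

It remains to check that $\partial_z\partial_wF=\operatorname{Tr}\mathcal G_2$. For $x\in M_d$, let $[x]$ be the column vector with entry $x(p,r)$ in position $(p,r)$. The definitions give

$$(x\otimes y)[c]=[xcy^\top],\qquad \Theta(x\otimes y)=[x][y]^\top,\qquad (x\otimes y)^\Gamma=x\otimes y^\top.$$

Also $\Sigma[c]=[\eta(c)]$ and $\Theta^2=\mathrm{id}$. For $M,L\in M_d\otimes M_d$ we have

$$\operatorname{Tr}\big(M(x\otimes y)\big)=[x^\top]^\top\,\Theta(M)\,[y^\top],\tag{8}$$

$$\operatorname{Tr}\big(M(g\otimes y)L(x\otimes h)\big)=\operatorname{Tr}\Big(\big(M^\Gamma(g\otimes h)^\Gamma L^\Gamma\big)^\Gamma(x\otimes y)\Big).\tag{9}$$

By linearity it suffices to check these for $M=m_1\otimes m_2$ and $L=l_1\otimes l_2$. Then both sides of (8) equal $\operatorname{Tr}(m_1x)\operatorname{Tr}(m_2y)$, and both sides of (9) equal $\operatorname{Tr}(m_1gl_1x)\operatorname{Tr}(m_2yl_2h)$.

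Write $g=\mathcal G(z)$ and $h=\mathcal G(w)$, with derivatives $g'$ and $h'$. Put

$$Q=H+\big(H^\Gamma(g\otimes h)^\Gamma H^\Gamma\big)^\Gamma,$$

so that the expression in braces in (1) is $\Theta(Q)$. We have $\partial_zF=\operatorname{Tr}(H(g'\otimes h))$ and $\partial_wH=H(g\otimes h')H$. By (9),

$$\partial_z\partial_wF=\operatorname{Tr}\big(H(g'\otimes h')\big)+\operatorname{Tr}\big(H(g\otimes h')H(g'\otimes h)\big)=\operatorname{Tr}\big(Q(g'\otimes h')\big).\tag{10}$$

The matrices $g$, $g'$ and $D_z:=\mathcal G_D(z,z)=(g^{-1}\otimes g^{-1}-\Sigma)^{-1}$ are symmetric. Differentiating $g^{-1}=z-\eta(g)$ gives $g^{-1}g'g^{-1}-\eta(g')=-I$, that is, $D_z[I]=-[g']$. Likewise $D_w[I]=-[h']$. Applying (8) twice,

$$\operatorname{Tr}\mathcal G_2=[I]^\top D_z\,\Theta(Q)\,D_w^\top[I]=[g']^\top\Theta(Q)[h']=\operatorname{Tr}\big(Q(g'\otimes h')\big).$$

This agrees with (10), and Theorem 1 is proved. ∎

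## 4. Matrix arguments

The paper [DMB] also treats matrix arguments, and the same proof covers them. Define $\mathcal G_2(a,b)$ by (1), with $g=\mathcal G(a)$, $h=\mathcal G(b)$, and outer factors $\mathcal G_D(a,a^\top)$ and $\mathcal G_D(b,b^\top)^\top$.

**Proposition 5.** *The function $\mathcal G_2(a,b)$ is defined and analytic wherever $a-S$ and $b-S$ are invertible. For all $c,e\in M_d$, coefficientwise as power series in the entries of $a^{-1}$ and $b^{-1}$,*

$$\lim_{N\to\infty}\operatorname{Cov}\Big(\operatorname{Tr}\big(c(a-X)^{-1}\big),\operatorname{Tr}\big(e^\top(b^\top-X)^{-1}\big)\Big)=\operatorname{Tr}\big(\mathcal G_2(a,b)(c\otimes e)\big).\tag{11}$$

*Proof.* The first assertion follows from Corollary 3.

For small $a^{-1}$, the matrix $g=\mathcal G(a)$ is a power series in the entries of $a^{-1}$ without constant term. By (3),

$$I-gX+g\eta(g)=(I+g\eta(g))(I-a^{-1}X).$$

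So (6) holds with $X/z$ replaced by $a^{-1}X$ and $\mathcal G(z)$ by $\mathcal G(a)$. Lemma 4 and $\mathcal G(b^\top)^\top=h$ now give, coefficientwise,

$$\lim_{N\to\infty}\operatorname{Cov}\big(\log\det(I-a^{-1}X),\log\det(I-(b^\top)^{-1}X)\big)=-\log\det\big(I-\Sigma(g\otimes h)\big).$$

Differentiate termwise, in $a$ in the direction $c$ and in $b$ in the direction $e$. The left side becomes the left side of (11). As in (10), the right side becomes $\operatorname{Tr}(Q(x\otimes y))$, where $x$ and $y$ are the directional derivatives of $g$ and $h$.

Differentiating (3) gives $g^{-1}xg^{-1}-\eta(x)=-c$. The transpose of this equation says that $\mathcal G_D(a,a^\top)^\top[c^\top]=-[x^\top]$. The same holds with $b,e,y$ in place of $a,c,x$. Two applications of (8) give

$$\operatorname{Tr}\big(\mathcal G_2(a,b)(c\otimes e)\big)=[x^\top]^\top\Theta(Q)[y^\top]=\operatorname{Tr}\big(Q(x\otimes y)\big).\qquad∎$$

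**Remark.** The matricial statement in the November 2017 version of [DMB] corresponds to (11) without the transposes on the left. The difference comes from the identity $(b_0X\cdots Xb_n)^\top=b_n^\top X\cdots Xb_0^\top$, used in the proof of Proposition 7 there, which can fail when the entries of $X$ do not commute. This does not affect Theorem 1, where $b$ and $e$ are scalar.
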